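# Symbolic Dynamics of Music: Block-Entropy Determines the Rhythm

Claude

*Autonomous unpublished manuscript*

**Abstract.** A melody can be written as a text in three letters (up, down, sustain), with one letter per unit of time. The block-entropy of such texts has been observed to tell a few pieces apart. We prove that it tells all rhythms apart, up to reversal of time. For a notated piece, a single curve of block-entropy against word length suffices, provided that the time unit is slightly detuned from a subdivision of the beat. At exact subdivisions, exponentially many rhythms can share a curve. For arbitrary real durations, fine time units and words half as long as the piece suffice, and one half is optimal. We also find how block-entropy depends on the time unit. This gives the positions and heights of the steps in the uncertainty per letter, and shows that a fitted scaling exponent is not an invariant of the piece.

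## 1 Introduction

A familiar tune can often be recognised from its rhythm alone. Natural statistics of a rhythm do not always share this ability. The onset patterns $\{0,1,4,10,12,17\}$ and $\{0,1,8,11,13,17\}$ sound different, yet they have the same intervals between pairs of onsets [1]. Such *homometric* patterns are well known in mathematics and in music theory [2, 3]. In this work we show that block-entropy leaves no ambiguity of this kind.

Entropic analysis of musical texts was pursued by Ebeling and Nicolis [4] and by Boon and Decroly [5], and more recently for sequences of durations in [6]. Basios, De Gernier and Oikonomou [7] encoded durations by repeating a sustain letter, and compared a Beethoven sonata with two Japanese pieces. They found distinct entropy curves, with steps in the uncertainty per letter at the common note durations. They fitted power laws with exponent $1/4$ for the sonata and $0.9$ for *Rokudan no Shirabe*. These findings are numerical, and the dependence on the time unit was left open.

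The closest theory concerns stationary random sources. The divergence of entropy at fine resolution goes back to Rényi [8] and to Gaspard and Wang [9]. Marzen, DeWeese and Crutchfield [10] computed it for renewal and alternating renewal processes, and [11] treats hidden semi-Markov processes. These works compute entropies from a model. In the inverse direction, Acharya et al. [12] showed that the letter counts of all substrings determine every binary string up to reversal only for special string lengths. We know of no earlier uniqueness theorem based on block-entropies.

Our question is "Which pieces can block-entropy tell apart?". We assume no statistical model, and obtain the following answers.

- One entropy curve at a detuned unit determines the rhythm of every notated piece, up to time reversal (Theorem 2). This fails at tuned units, and the melody is in general not determined (Proposition 3).
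- For arbitrary durations, words of half the length of the piece determine the rhythm (Theorem 4). For notated pieces, inverse-polynomial precision is enough (Proposition 5).
- The dependence on the time unit has an explicit form (Theorem 1), from which the staircase and the behaviour of the exponents follow.

Section 2 sets up the encoding, works through an example and records the effects of finite length. Section 3 contains the results and their proofs. The last section discusses their scope.

## 2 Materials and methods

### 2.1 *Encoding musical pieces*

A *piece* of length $L$ consists of onsets $0<t_1<\dots<t_m<L$, with $m\ge1$, and letters $a_i\in\{u,d\}$. The onsets are the instants at which the pitch changes, and $a_i$ says whether it goes up or down. As in [7], a repeated pitch counts as sustained.

Put $t_0=0$ and $t_{m+1}=L$. The notes have durations $D_i=t_{i+1}-t_i$ for $0\le i\le m$, and $\nu(D)$ is the number of notes of duration $D$. The *melody* is $a_1\cdots a_m$, the *rhythm* is $R=\{t_1,\dots,t_m\}$, and its *retrograde* is $\tilde R=L-R$. Two rhythms are *equivalent* if they are equal or retrograde to each other.

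Fix a time unit $\delta\le\min_iD_i$, and write $\omega=1/\delta$. For $T=n\delta<L$ and $0\le x<L-T$, the window $(x,x+T]$ spells a word of $n$ letters. Its $j$th letter is $a_i$ if $t_i\in(x+(j-1)\delta,\,x+j\delta]$, and is $s$ if this cell has no onset.

### 2.2 *About block-entropy*

Let $\lambda(w)$ be the Lebesgue measure of the set of $x$ whose window spells $w$. With $\eta(z)=-z\log z$ and natural logarithms, the block-entropy and the uncertainty per letter are

$$H_n=\sum_{|w|=n}\eta\Big(\frac{\lambda(w)}{L-T}\Big),\qquad h_n=H_{n+1}-H_n .$$

Thus word frequencies are pooled over all placements of the time grid. When $\delta$ divides every duration, all placements give the same text, and $H_n$ is its ordinary empirical block-entropy. It is convenient to use

$$E_n=\sum_w\eta(\lambda(w))=(L-T)\big(H_n-\log(L-T)\big).\tag{1}$$

Playing a piece backwards reverses all words and exchanges $u$ with $d$, so it preserves every $H_n$. A rhythm can therefore be determined at best up to equivalence.

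### 2.3 *Methods of comparison*

A piece is *on $N$ beats* if $L=N$ and all onsets are integers. Every notated melody is of this kind, with a common divisor of its durations as the beat. Its *beat text* $b_1\cdots b_{N-1}$ has $b_{t_i}=a_i$ and $s$ elsewhere.

Let $\omega=k+\epsilon$, with $k\ge1$ an integer and $0\le\epsilon<1/N$. The unit is *tuned* if $\epsilon=0$, and *detuned* otherwise. Put

$$B_0=s^{k-1}b_1s^{k-1}b_2\cdots b_{N-1}s^{k-1}.$$

For $1\le j\le N$, let $B_j$ be $B_0$ with one extra $s$ in the $j$th displayed block $s^{k-1}$. We say that $B_j$ *slips* in the time interval $(j-1,j)$. If $|B|_w$ counts the occurrences of $w$ in $B$, then

$$\Lambda(w):=\omega\lambda(w)=(1-\epsilon N)|B_0|_w+\epsilon\sum_{j=1}^N|B_j|_w .\tag{2}$$

To see this, write $\omega x=p+\theta$ with $p$ an integer and $0\le\theta<1$. The onset $t$ falls in cell $\lceil\omega t-\omega x\rceil=kt-p+\mathbf 1\{\epsilon t>\theta\}$. So the window reads letters $p+1,\dots,p+n$ of $B_j$ if $\epsilon(j-1)\le\theta<\epsilon j$, and of $B_0$ if $\theta\ge\epsilon N$. The condition $x<N-T$ says exactly that these letters exist.

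As in (1), knowing $H_n$ is the same as knowing

$$\mathcal E_n=\sum_w\eta(\Lambda(w))=(\omega N-n)\big(H_n-\log(\omega N-n)\big).$$

### 2.4 *Illustration on an example*

The beat texts $uds$ and $usd$ have durations $(1,1,2)$ and $(1,2,1)$, so their rhythms are inequivalent. At a tuned unit, each word containing an onset occurs at most once, and $s^n$ occurs equally often in both texts. The two entropy curves coincide.

Now take $k\ge2$, $0<\epsilon<1/4$ and $n=4k-1$. By (2), the nonzero weights $\Lambda(w)$ are respectively

$$(1-\epsilon,\ \epsilon,\ \epsilon,\ \epsilon,\ 2\epsilon)\qquad\text{and}\qquad(1-2\epsilon,\ 2\epsilon,\ \epsilon,\ \epsilon,\ 2\epsilon).$$

The values of $\mathcal E_n$ differ by $\eta(2\epsilon)+\eta(1-2\epsilon)-\eta(\epsilon)-\eta(1-\epsilon)>0$. Detuning has separated the pieces.

### 2.5 *Finite length effects*

Write $z^+=\max(z,0)$. The windows of duration $T$ with no onset have measure

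$$Z(T)=\sum_{i=0}^m(D_i-T)^+ .\tag{3}$$

The other windows have measure $A(T)=L-T-Z(T)$ and proportion $\Pi(T)=A(T)/(L-T)$.

The windows containing two given onsets $t<t'$ have measure

$$V_T(t,t')=\big(T-(t'-t)\big)^+-(T-t')^+-\big(T-(L-t)\big)^+ .\tag{4}$$

Indeed, $x$ must lie in $[t'-T,t)$, and the last two terms remove the parts below $0$ and above $L-T$. These two corrections record where the pair lies in the piece.

## 3 Results and discussion

### 3.1 *The time unit and the staircase*

A finite set $S\subset\mathbb R$, reduced modulo 1, cuts the unit-length circle into arcs. Let $G(S)$ be the sum of $\eta$ over their lengths, with $G(\emptyset)=0$. This depends continuously on the points, is invariant under translation and reflection, and satisfies $0\le G(S)\le\log|S|$ for $S\neq\emptyset$. Word frequencies appear as arc lengths in the same way for Sturmian sequences [13]. Define

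$$\Phi(T,\omega)=\int_0^{L-T}G\big(\omega\,(R\cap(x,x+T])\big)\,dx .$$

Let $\gamma$ be the smallest positive difference among the numbers $0,D_0,\dots,D_m$.

**Theorem 1 (dependence on the time unit).** *There is a function $\Psi$, independent of $\delta$, such that for $\delta\le\gamma/2$ and $T=n\delta<L$,*

$$\big|E_n-A(T)\log\omega-\eta(Z(T))-\Psi(T)-\Phi(T,\omega)\big|\le2m(1+\log m)\,\delta .\tag{5}$$

*Both $\Psi$ and $\Phi$ are Lipschitz in $T$ with constant $2m^2(1+\log m)$, and $\Psi(0)=\Phi(0,\omega)=0$.*

*Proof.* The word $s^n$ contributes $\eta(Z(T))$. Any other window contains exactly the onsets $t_i,\dots,t_j$, for some $i\le j$. With $\ell=t_j-t_i$, this happens precisely when $y=t_i-x$ lies in

$$J_{ij}=(0,D_{i-1}]\cap(T-\ell-D_j,\ T-\ell].$$

At most $2m$ of these intervals are nonempty, because $i+j$ increases whenever the content of the sliding window changes.

Call the list of letters and gaps of $t_i,\dots,t_j$ their *figure* $\pi$. Let $c_\pi(y)$ be the sum of $\mathbf 1_{J_{ij}}(y)$ over the occurrences of $\pi$, and set

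$$\Psi(T)=\sum_\pi\int\eta(c_\pi(y))\,dy .$$

The word gives each gap with error less than $\delta\le\gamma/2$, so it determines the figure. Given the figure, the onset $t_r$ falls in cell $\lceil\omega(y+t_r-t_i)\rceil$. The words with this figure therefore correspond one-to-one to intervals $I$ of the partition of the $y$-axis by the points $\delta\mathbb Z-(t_r-t_i)$, $i\le r\le j$. Their measures are $\int_Ic_\pi$.

Write $c=c_\pi$, let $\bar c_I$ be its mean on $I$, and put $g(y)=\log(\delta/|I|)$ for $y\in I$. Then

$$\eta\Big(\int_Ic\Big)=\log\omega\int_Ic+\int_Icg+\int_I\eta(c)+\Gamma_I(c),\qquad\Gamma_I(c)=\int_Ic\log\frac c{\bar c_I}.$$

Summed over $I$ and $\pi$, the first term gives $A(T)\log\omega$ and the third gives $\Psi(T)$.

The function $g$ is nonnegative and $\delta$-periodic, with mean $G_{ij}=G(\omega\{t_i,\dots,t_j\})$. Hence $\int_{J_{ij}}g$ differs from $|J_{ij}|G_{ij}$ by at most $\delta\log m$. So the second term sums to $\sum_{i\le j}|J_{ij}|G_{ij}=\Phi(T,\omega)$, with error at most $2m\delta\log m$.

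By the log-sum inequality, $\Gamma_I$ is nonnegative and subadditive. For an interval $J$ we have $\Gamma_I(\mathbf 1_J)=|I|\,\eta(|I\cap J|/|I|)\le\delta/e$, and this vanishes for all but two $I$. The fourth term thus sums to at most $4m\delta/e\le2m\delta$. This proves (5).

Finally, there are at most $m^2$ intervals $J_{ij}$. They are empty at $T=0$, and their endpoints move with speed at most 1 as $T$ varies. The increments of $\eta$ on $\{0,\dots,m\}$ are at most $1+\log m$ in size. The remaining assertions follow. ∎

The term $\Phi$ vanishes when $\delta$ divides all durations, and in general it keeps oscillating as $\delta\to0$. It carries the information used below.

Theorem 1 also gives the staircase. Take a compact subinterval of $(0,L)$ containing no note duration. There $\Pi$ is smooth, and $Z$ is either positive or identically zero. So (1) and (5) give $H_n=\Pi(T)\log\omega+O(\delta)$ plus a function that is Lipschitz in $T$, uniformly in $\omega$. Taking differences,

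$$h_n=\frac{\delta\log(1/\delta)}{L-T}\left(\#\{i:D_i>T\}-\frac{Z(T)}{L-T}\right)+O(\delta).\tag{6}$$

At leading order, $h_n$ has a step exactly at each $n=D/\delta$ with $\nu(D)>0$, and **the step has height $\nu(D)\,\delta\log(1/\delta)/(L-D)$**. The positions are those observed in [7], now established for every piece.

### 3.2 *Musical analysis*

**Theorem 2 (one curve determines the rhythm).** *Let $N\ge2$ and $k\ge3$. For all but finitely many $\epsilon\in(0,1/N)$, the following holds. If two pieces on $N$ beats have the same $H_n$ for all $n$ at the single unit $\delta=1/(k+\epsilon)$, then their rhythms are equivalent.*

In particular, every sufficiently small positive detuning works for all pieces on $N$ beats at once.

*Proof.* For a word $v\ne s^{|v|}$, let $c(v)$ be its number of occurrences in the beat text, and let $\ell(v)$ be the distance between its first and last onset letters. Put

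$$M(\ell,q)=\sum_{|v|=q,\ \ell(v)=\ell}c(v),\qquad U_q(\epsilon)=\sum_{|v|=q,\ v\neq s^q}\eta\big(c(v)(1-\epsilon\ell(v))\big),$$

so that $M(\ell,0)=0$ and $U_0=0$.

*Step 1: the difference of two consecutive entropies.* Fix $0\le q\le N-2$ and set $f_q(\epsilon)=\mathcal E_{qk+3}-\mathcal E_{qk+2}$. We sort the words of length $n=qk+r$, for $r\in\{2,3\}$, into four classes.

(a) The word $s^n$. Let $K_q$ be the number of notes longer than $q$, and $S_q$ their total duration. By (3), the weight of $s^n$ is

$$\Lambda_r=(k+\epsilon)S_q-(qk+r)K_q .$$

(b) Words with two consecutive onset letters at a distance not divisible by $k$. These do not occur in $B_0$, so their weights are integer multiples of $\epsilon$. They contribute to $f_q$ a linear combination of $\eta(\epsilon)$ and $\epsilon$.

Every remaining word has the form $s^\alpha\hat\pi s^\beta$. Here $\pi$ is a factor of the beat text that begins and ends with an onset letter, and $\hat\pi$ is $\pi$ with $s^{k-1}$ inserted between adjacent letters. Write $\ell=\ell(\pi)$.

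Consider an occurrence of $\pi$. Let $D_-$ be the duration of the note ending at its first onset, and $D_+$ that of the note starting at its last. It yields an occurrence of $s^\alpha\hat\pi s^\beta$ in $B_j$ exactly when $B_j$ does not slip inside it and

$$\alpha\le kD_--1+\chi_-,\qquad\beta\le kD_+-1+\chi_+ .$$

Here $\chi_\pm$ is 1 if $B_j$ slips in the corresponding note, and 0 otherwise. All occurrences arise in this way.

If $k\nmid\alpha$, the first inequality reads $\lfloor\alpha/k\rfloor<D_-$, whatever the slip. The same holds for $\beta$. Moreover $\alpha+\beta+k\ell+1=n$, so $\alpha+\beta\equiv r-1\not\equiv0\pmod k$. Two classes remain.

(c) Exactly one of $\alpha,\beta$ is divisible by $k$. The other has residue $r-1$. Increasing it by one is a weight-preserving bijection from the words with $r=2$ to those with $r=3$. This class cancels in $f_q$.

(d) Neither is divisible by $k$. Put $v=s^{\lfloor\alpha/k\rfloor}\pi s^{\lfloor\beta/k\rfloor}$. The texts that do not slip inside a given occurrence have total weight $1-\epsilon\ell$ in (2), so the word has weight $c(v)(1-\epsilon\ell)$. The residues of $\alpha$ and $\beta$ lie in $[1,k-1]$. Either they sum to $r-1$, which gives $r-2$ choices and $|v|=q+1$, or they sum to $k+r-1$, which gives $k-r$ choices and $|v|=q$. This class contributes $(r-2)U_{q+1}+(k-r)U_q$ to $\mathcal E_n$.

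Altogether, for some constants $\kappa_1,\kappa_2$,

$$f_q=U_{q+1}-U_q+\eta(\Lambda_3)-\eta(\Lambda_2)+\kappa_1\eta(\epsilon)+\kappa_2\epsilon .\tag{7}$$

*Step 2: reading off the poles.* For $b\ne0$, the second derivative of $\eta(a+b\epsilon)$ is $-b/(\epsilon+a/b)$. Hence $f_q''$ is a rational function.

If $K_q>0$, the terms $\eta(\Lambda_r)$ give poles at $z_r=(qk+r)K_q/S_q-k$. Since $S_q\ge(q+1)K_q$ and $k\ge3$, we have $z_2<z_3\le0$. So $z_2$ is the leftmost pole, and its residue is $S_q$. If $K_q=0$, there is no negative pole and $S_q=0$.

Positive poles come only from $U_{q+1}-U_q$. The residue at $1/\ell$ is $\ell\,(M(\ell,q+1)-M(\ell,q))$.

Thus $f_0'',\dots,f_{N-2}''$ determine $M(\ell,q)$ for all $\ell\ge1$ and $q\le N-1$. They also determine $\nu(D)=(S_{D-1}-S_D)/D$, since $S_{N-1}=0$.

*Step 3: these data determine the rhythm.* We use the product of a bivariate polynomial with its counterpart for the reversed text, a device from [12], applied to a different polynomial. For integers $0\le x<N$, let $\rho(x)$ be the least element of $R\cup\{N\}$ greater than $x$. Put

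$$F(X,Y)=\sum_{x=0}^{N-1}X^xY^{\rho(x)},$$

and define $\tilde\rho$ and $\tilde F$ from $\tilde R$ in the same way.

Let $x+y=N-1-q$, and consider the $q$ beats strictly between $x$ and $N-y$. If they contain an onset, then $N-\rho(x)-\tilde\rho(y)$ is the distance from the first to the last. Otherwise it is minus the duration of the note containing $(x,N-y)$. So for $0\le q\le N-1$, the coefficient of $X^{N-1-q}$ in $F\tilde F$ is

$$\sum_{\ell\ge0}M(\ell,q)\,Y^{N-\ell}+\sum_i(D_i-q)^+\,Y^{N+D_i}.$$

At $Y=1$ this equals $N-q$, which fixes the only unknown, $M(0,q)$. Hence $F\tilde F$ is known modulo $X^N$.

Now differentiate in $Y$ at $Y=1$. The polynomial $F(X,1)=\tilde F(X,1)$ is invertible modulo $X^N$, so we recover the function $\rho+\tilde\rho$. This function increases from $x-1$ to $x$ exactly when $x\in R\cup\tilde R$. That set determines $\min(\rho,\tilde\rho)$, and hence the unordered pair $\{\rho(x),\tilde\rho(x)\}$ for every $x$. So $F+\tilde F$ is known. With $\Theta=F-\tilde F$, it follows that

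$$\Theta^2=(F+\tilde F)^2-4F\tilde F$$

is known modulo $X^N$.

Let a second rhythm $R^*$ have the same data. Then $X^N$ divides $(\Theta-\Theta^*)(\Theta+\Theta^*)$, so $X^h$ divides one of the factors, where $h=\lceil N/2\rceil$. Replacing $R^*$ by its retrograde if necessary, we get $F\equiv F^*$ and $\tilde F\equiv\tilde F^*$ modulo $X^h$. A beat $t<N$ is an onset exactly when $\rho(t-1)=t$. Hence $R$ and $R^*$ agree on $[1,h]$ and on $[N-h,N-1]$, and so are equal.

*Step 4: the exceptional set.* Take two pieces with inequivalent rhythms. By Steps 2 and 3, $(f_q-f_q^*)''$ is a nonzero rational function for some $q$. By Rolle's theorem, $f_q-f_q^*$ has finitely many zeros in $(0,1/N)$. Outside these zeros the two entropy curves differ. There are finitely many pairs of pieces on $N$ beats, which completes the proof. ∎

The detuning cannot be omitted, and the conclusion does not extend to melody.

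**Proposition 3 (what is not determined).** *Let $j\ge2$.*

(i) *On $N=3^j+j$ beats, there are pieces with at least $(3/2)^{3^{j-1}}/3^j$ distinct rhythms whose entropy curves coincide at every tuned unit.*

(ii) *On $N=2^j+j$ beats, there are $2^{2^{j-1}-j}$ pieces with the same rhythm and distinct melodies whose entropy curves coincide at every unit $\delta\le1$.*

*Proof.* Over $\sigma$ letters there are $(\sigma!)^{\sigma^{j-1}}/\sigma^j$ cyclic words containing every word of length $j$ exactly once [14]. Fix a letter $z$. Cut each cyclic word so that it starts with $z^j$, and append $z^{j-1}$.

In the resulting texts, each word of length $q\le j$ occurs $\sigma^{j-q}$ times, except that $z^q$ occurs $j-q$ more times. No word of length $q>j$ is repeated, and $z^{j+1}$ does not occur. So for each $q$, the count of $z^q$ and the multiset of the other counts are the same for all these texts.

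(i) Use the texts over $\{u,d,s\}$, with $z=s$, as beat texts. When $\epsilon=0$, every word $s^\alpha\hat\pi s^\beta$ has weight $c(v)$, with $v$ as in (d). The number of words of length $n$ giving a particular $v$ depends only on $k$, $n$ and $|v|$. The remaining weight belongs to $s^n$. So all the tuned curves coincide. Each text has $2\cdot3^{j-1}$ onsets, so one rhythm accounts for at most $4^{3^{j-1}}$ texts. This gives the stated number.

(ii) Use the texts over $\{u,d\}$, so that every beat is an onset. Write $x=p+\theta$ as integer part plus fractional part. Then $\theta$ fixes the number $q$ and the positions of the onset letters in the word. As $p$ varies, these letters run through all factors of length $q$ of the melody. Hence $H_n$ depends on the melody only through the multisets of counts. ∎

### 3.3 *Arbitrary durations and finite precision*

A performed piece need not have a beat. It can still be identified if the time unit is allowed to vary, and shorter words then suffice.

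**Theorem 4.** *Let two pieces have length $L$ and arbitrary real durations. Suppose that their block-entropies agree for all sufficiently small $\delta$ and all $n$ with $n\delta\le L/2$. Then their rhythms are equivalent. The statement is false with any smaller constant in place of $1/2$.*

*Proof.* Stars denote quantities of the second piece.

*Step 1: separating the terms of (5).* Fix $0<T\le L/2$, take $n=\lfloor\omega T\rfloor$, and let $\omega\to\infty$. The coefficients of $\log\omega$ must agree, so $Z=Z^*$ on $(0,L/2]$. By (3), $m=m^*$, and $\nu=\nu^*$ on $(0,L/2)$. The terms of (5) involving $A$ and $Z$ now cancel exactly, and the Lipschitz bounds give

$$\Psi(T)-\Psi^*(T)+\Phi(T,\omega)-\Phi^*(T,\omega)\longrightarrow0 .$$

The left side is a continuous function of the residues $\omega t$ modulo 1, for $t\in R\cup R^*$. By Dirichlet's simultaneous approximation theorem, there are $\tau_j\to\infty$ with $\tau_jt\to0$ modulo 1 for all these $t$. Evaluating at $\omega+\tau_j$ shows that the left side vanishes for every $\omega\ge0$. Since $\Phi(T,0)=0$, we obtain $\Phi(T,\cdot)=\Phi^*(T,\cdot)$.

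*Step 2: the cusps of $\Phi$.* Fix $\omega_0\ge0$, and group the onsets into classes by the value of $\omega_0t$ modulo 1. A *link* is a pair $t<t'$ of consecutive elements of a class.

When $\omega$ moves from $\omega_0$ to $\omega_0+\epsilon$, each link inside a window opens an arc of length $\epsilon(t'-t)$. The other arcs have positive lengths, which change by $O(\epsilon)$. Therefore, as $\epsilon\downarrow0$,

$$\Phi(T,\omega_0+\epsilon)=\Phi(T,\omega_0)+C(T)\,\eta(\epsilon)+O(\epsilon),\qquad C(T)=\sum_{\text{links}}(t'-t)\,V_T(t,t').$$

So $C=C^*$ on $(0,L/2]$, for every $\omega_0$.

By (4), $C$ is piecewise linear, and its slope jumps at $T$ by

$$T\kappa(T)-\xi_R(T)-\xi_{\tilde R}(T).\tag{8}$$

Here $\kappa(T)$ is the number of links of length $T$. The number $\xi_R(T)$ is the length of the link of $R$ whose right end is $T$, or 0 if there is none. Note that $\kappa(T)$ is an integer and $0\le\xi_R(T)<T$.

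For $\omega_0=0$, the links are all the notes except the first and the last. Let $D_R(T)$ be the duration of the note ending at $T$ if $T\in R$, and 0 otherwise. Then (8) equals $T\nu(T)-D_R(T)-D_{\tilde R}(T)$. Hence

$$D_R+D_{\tilde R}=D_{R^*}+D_{\tilde R^*}\quad\text{on }(0,L/2).\tag{9}$$

*Step 3: reconstruction from the two ends.* Let $P,Q,P^*,Q^*$ be the parts of $R,\tilde R,R^*,\tilde R^*$ in $(0,L/2)$. Replacing the second piece by its retrograde exchanges $P^*$ and $Q^*$. Choose the orientation for which $(P^*,Q^*)$ agrees with $(P,Q)$ on the longer initial interval. Suppose that they first disagree at $T<L/2$.

Let $\zeta$ and $\tilde\zeta$ be the distances from $T$ back to the last element below $T$ of $P\cup\{0\}$ and of $Q\cup\{0\}$. They are positive and common to both pieces. By (9),

$$\zeta\mathbf 1_P(T)+\tilde\zeta\mathbf 1_Q(T)=\zeta\mathbf 1_{P^*}(T)+\tilde\zeta\mathbf 1_{Q^*}(T).$$

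After reversing both pieces if necessary, this forces $T\in P\cap Q^*$ and $T\notin Q\cup P^*$.

If $P$ and $Q$ agreed below $T$, the other orientation would give a longer agreement. So some $t<T$ lies in exactly one of $P$ and $Q$. Take $\omega_0=1/(T-t)$ and compare the jumps (8) modulo $T$. This gives $\xi_R(T)=\xi_{\tilde R^*}(T)$.

The left side equals $T-t$ exactly when $t\in P$. The right side equals $T-t$ exactly when $t\in Q^*$, that is, when $t\in Q$. This is a contradiction, so $P=P^*$ and $Q=Q^*$. Finally, $m=|P|+|Q|+\mathbf 1_R(L/2)$ settles the midpoint.

*Optimality.* For $0<\theta<1/2$, take two pieces with a single onset marked $u$, placed at $\theta L$ and at $L/2$. For $T\le\theta L$ both have $J_{11}=(0,T]$, so all their word frequencies agree. Their rhythms are inequivalent. ∎

For notated pieces, this argument does not need exact values of the entropies.

**Proposition 5.** *There is an absolute constant $N_0$ with the following property. If two pieces on $N\ge N_0$ beats have inequivalent rhythms, then $|H_n-H_n^*|>N^{-9}$ for some $\delta\ge N^{-9}/2$ and some $n$ with $n\delta\le\lceil N/2\rceil$.*

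*Proof.* Suppose not, and write $\Delta$ for differences between the two pieces. All implied constants are absolute. Take an integer $1\le T\le\lceil N/2\rceil$, a real $\omega\in[N^9,2N^9]$, and $n=\lfloor\omega T\rfloor$. Then $|\Delta E_n|\le N^{-8}$. Theorem 1 applies because $\gamma\ge1$. Replacing $n\delta$ by $T$ in (5) costs $O(N^2\delta\log N)$, so

$$\Delta A(T)\log\omega+\Delta\big[\eta(Z(T))+\Psi(T)\big]+\Delta\Phi(T,\omega)=O(N^{-7}\log N).$$

Here $\Phi$ has period 1 in $\omega$ and vanishes at integers. Comparing $\omega=N^9$ with $\omega=2N^9$ shows that the integer $\Delta A(T)$ is zero. It follows that $\Delta\Phi(T,\omega)=O(N^{-7}\log N)$ for every $\omega$.

Let $\omega_0\in\{0,1,\frac12,\dots,\frac1N\}$ and $\epsilon=N^{-6}$. Consider the second difference of $\Phi$ at $\omega_0$, $\omega_0+\epsilon$, $\omega_0+2\epsilon$. Since $\eta(2z)-2\eta(z)=-2z\log2$, the arcs opened by links contribute exactly $-2\epsilon C(T)\log2$.

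Each other arc has length at least $1/(2N)$ throughout, and its length changes at rate at most $N$. It contributes $O(N^3\epsilon^2)$. There are at most $N$ such arcs per window, and the windows have measure at most $N$. Their total contribution is $O(N^{-7})$.

Hence the integer $\Delta C(T)$ is $O(N^{-1}\log N)$, and so is zero. Both $Z$ and $C$ are linear between integers, so they agree for the two pieces on $[0,\lceil N/2\rceil]$. The rest of the proof of Theorem 4 uses only these equalities, at these values of $\omega_0$. The rhythms are therefore equivalent, a contradiction. ∎

### 3.4 *Scaling laws*

We finally consider fits of the form $H_n\approx gn^\mu+e$, as used in [4, 7].

**Corollary 6.** *For every piece, the following hold as $\delta\to0$.*

(i) *For fixed $n$, $H_n/H_1\to n$.*

(ii) *If $n\delta\to T\in(0,L)$, then $H_n/\log\omega\to\Pi(T)$. This limit depends only on the multiset of durations.*

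(iii) *Suppose that every note is shorter than $L/2$. Then for each $\mu\in(0,1)$ there is a $T$ such that the log-log slope $\log_2(H_{2n}/H_n)$ tends to $\mu$ when $n\delta\to T$.*

*Proof.* For $T\le\min_iD_i$ we have $A(T)=mT$ and $Z(T)=L-(m+1)T$. With $n$ fixed, (1) and (5) give $H_n=(m/L)\,n\delta\log\omega+O(\delta)$, which proves (i). Part (ii) follows directly from the same two formulas.

By (ii), the slope in (iii) tends to $\log_2(\Pi(2T)/\Pi(T))$. This is continuous in $T$, tends to 1 as $T\to0$, and vanishes at $T=\max_iD_i$. ∎

So one and the same piece shows both slopes $1/4$ and $0.9$, on suitable ranges of word lengths. On a fixed range, such as the $n\le32$ of [7], every piece approaches the exponent 1 as the unit is refined. In the limit (ii), shuffling the notes leaves the curve unchanged, so its sub-linear shape is no evidence of long-range order. These limits are approached only logarithmically, and we do not recompute the fits of [7].

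## 4 Conclusion

The comparison of three pieces in [7] showed that audible differences can appear in block-entropy. We have proved that every difference of rhythm appears, with time reversal as the only exception. For notated music one curve is enough, at a slightly detuned unit. Units that divide the beat can lose the order of the notes, and exponentially many melodies can be indistinguishable at every unit.

Theorem 1 answers the question about the time unit raised in [7]. Its logarithmic term sees only the distribution of durations, and produces the staircase and the limiting exponents. Its bounded, oscillating term records the order of the notes.

These are identifiability results. They use word frequencies pooled over placements of the grid, words comparable in length to the piece, and the fact that a piece has two ends. The precision in Proposition 5 is polynomial but far from practical. It remains to be seen how much of a rhythm is determined for cyclic pieces, for stationary sources, or from a single placement of the grid.
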